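\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{definition}[theo]{Definition}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\PP}{\mathbf P}
\newcommand{\FF}{\mathbf F}

\title{$k$-very ample line bundles on rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k\geq2$. On an arbitrary smooth rational surface, in any characteristic, we characterize the $k$-very ample line bundles $L$ with $K_SL\leq k/2-2$ by their degrees on curves of genus $0$ and $1$. The bound is optimal for $k\equiv2,3\pmod 4$. With curves of genus up to $k+1$ the characterization extends to $K_SL\leq k-3$, and to $K_SL\leq 2k-4$ for all but three values of $K_S^2$. It can fail when $K_SL=2k$.
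\end{abstract}

\maketitle

\section{Introduction.}

A line bundle $L$ on a smooth projective surface $S$ is $k$-very ample if $H^0(L)\to H^0(L_Z)$ is onto for every subscheme $Z\subset S$ of length $k+1$. Di Rocco \cite{DR} described these bundles on complex Del Pezzo surfaces. In degree at most $7$, and apart from a few multiples of $-K_S$, they are the ones of degree at least $k$ on every exceptional curve.

For $k=0,1$ the problem was solved by Harbourne \cite{H2,H3} on all rational surfaces with $-K_S$ effective. For higher $k$, De Volder and Tutaj-Gasi\'nska \cite{DT} studied blowups of $\PP^2$ at general points of a smooth cubic, and sufficient conditions on various general blowups are given in \cite{ST,JK,BDJK}. Gallego and Purnaprajna \cite{GP} proved property $N_{k-1}$ for ample spanned line bundles with $-K_SL\geq k+2$ on rational surfaces, and by \cite{EGHP} this controls the secant spaces in that range.

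Here we make no assumption on the anticanonical system, and $K_SL$ is allowed to be positive. We prove the following (Theorems \ref{A} and \ref{B}).

\medskip
{\em Let $S$ be a smooth projective rational surface over an algebraically closed field, $L$ a line bundle on $S$, and $k\geq2$.

{\rm(A)} Suppose $K_SL\leq k/2-2$. Then $L$ is $k$-very ample if and only if it is nef, $LC\geq k$ for every smooth rational curve $C$, and $LC\geq k+2$ for every integral curve $C$ of arithmetic genus $1$.

{\rm(B)} Suppose $K_SL\leq k-3$, or else $K_SL\leq 2k-4$ and $K_S^2\neq-1,-2,-3$. Then $L$ is $k$-very ample if and only if it is nef and $LC\geq k+2g$ for every reduced connected curve $C$ of arithmetic genus $g\leq k+1$.}
\medskip

Statement (A) determines all $k$-very ample line bundles, $k\geq 2$, on every rational surface with $-K_S$ pseudoeffective. These include weak Del Pezzo, anticanonical, Halphen and Coble surfaces. It has no exceptions: those of \cite{DR} come from curves of genus one. It also gives explicit inequalities for any number of points (Corollary \ref{general}).

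\medskip
{\em On the blowup of the complex plane at $r\geq3$ very general points, let $L=al-\sum_1^rb_ie_i$ with $b_1\geq\dots\geq b_r$, $a\geq b_1+b_2+b_3$ and $\sum_1^r b_i\leq 3a+k/2-2$. Then $L$ is $k$-very ample if and only if $b_r\geq k$ and $3a\geq\sum_{i\leq9}b_i+k+2$.}
\medskip

As in \cite{DR}, we start from a divisor $D$ produced by Reider's method. In our situation $L-K_S$ need not be nef, and the negative curves of $S$ cannot be listed. We take $D$ minimal and show that $K_S+D$ becomes nef after contracting exceptional curves. The Hodge index theorem then bounds the genus of $D$.

In Section 5 we show that the bound in (A) is optimal for all $k\equiv2,3\pmod4$, and that the criterion in (B) fails for a line bundle with $K_SL=2k$.

\section{Background material.}

\noindent{\bf Notation.}
Throughout, $k\geq2$ and $S$ is a smooth projective rational surface over an algebraically closed field, with canonical class $K$ and Picard number $\rho$. An exceptional curve is a $(-1)$-curve. We write $D>0$ for a nonzero effective divisor. For any divisor we put $g(D)=1+D(D+K)/2=\chi(K+D)$. If $D>0$ then $h^0(K+D)\geq g(D)$, with equality for integral $D$.

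Let $\mathcal P$ be the cone of classes $R$ with $R^2\geq0$ and $RH\geq0$ for an ample $H$. It contains the nef classes. By the Hodge index theorem, $RR'\geq\sqrt{R^2R'^2}$ for $R,R'\in\mathcal P$.

Given $L$, we set
\[
t=KL,\qquad s=-K^2,\qquad c=k+1+t,\qquad M=L-K,\qquad N=L+kK,
\]
\[
\Delta=M^2-4(k+1)=(L+K)^2-4c,\qquad \delta(D)=D(M-D)=LD-2g(D)+2 .
\]
Thus $LD\geq k+2g(D)$ if and only if $\delta(D)\geq k+2$. Moreover
\begin{equation}\label{add}
\delta(D'+D'')=\delta(D')+\delta(D'')-2D'D'',\qquad (M-2D)^2=M^2-4\delta(D).
\end{equation}

\noindent{\bf $k$-very ampleness.}
The conditions in (A) and (B) are necessary whatever the value of $KL$.

\begin{lemma}\label{nec}
If $L$ is $k$-very ample and $C$ is a reduced connected curve with $g(C)\leq k+1$, then $LC\geq k+2g(C)$.
\end{lemma}

\begin{proof}
Suppose $\delta(C)\leq k+1$. Replace $C$ by a minimal subcurve with this property. It is connected: otherwise \eqref{add} would give $\delta\geq 2k+4$. Its genus $g=h^1(\OO_C)$ is still at most $k+1$.

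Let $W$ be an effective divisor of degree $w=k+1-\delta(C)$ on the smooth locus of $C$. The line bundle $G=L_C\otimes\omega_C^{-1}(W)$ has degree $k+1$ and $\chi(G)=k+2-g>0$, so it has a section $\sigma\neq0$. Let $C''$ be the union of the components on which $\sigma$ vanishes identically, and let $C'=C-C''$. If $C''\neq0$, then
\[
0\leq\deg G_{C'}-C'C''\leq\delta(C')-2C'C''+w=k+1-\delta(C''),
\]
against minimality. So $\sigma$ vanishes on a scheme $Z$ of length $k+1$, and $L_C(-Z)\cong\omega_C(-W)$.

Since $L$ is $k$-very ample, $H^1(L_C(-Z))\to H^1(L_C)$ is bijective. By duality so is $H^0(\OO_C(W-Z))\to H^0(\OO_C(W))$. Hence $Z\leq W$, so $L_C\subset\omega_C$ and
\[
k+1\leq h^0(L_C)\leq g\leq k+1 .
\]
Then no nonzero section of $L_C$ vanishes on a scheme of length $k+1$, and so $LC\leq k$. Each component $C_i$ satisfies $k+1\leq h^0(L_{C_i})\leq LC_i+1$, and the last inequality is strict unless $C_i\cong\PP^1$. Therefore $C\cong\PP^1$, which contradicts $g=k+1$.
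\end{proof}

The next proposition is a form of the criterion of Reider and Beltrametti--Sommese \cite{R,BS} in which, as in Sakai \cite{Sa}, $M$ need not be nef. We use an Euler characteristic in place of Bogomolov's theorem, as is customary on K3 surfaces (cf.\ \cite{La}). This makes the proof valid in every characteristic.

\begin{proposition}\label{reider}
Suppose that $L+jK$ is nef for some $j\geq0$. Let $Z$ be a subscheme of length $n\geq0$ with $H^1(\II_Z\otimes L)\neq0$, and assume $M^2\geq4n$. Then there is $D>0$ with $\delta(D)\leq n$ and $M-2D\in\mathcal P$.
\end{proposition}

\begin{proof}
Since $S$ is rational, there is an ample $H$ with $KH<0$. Then $MH>0$. Serre duality gives a nonsplit extension of torsion free sheaves
\[
0\to\OO_S\to V\to\II_Z\otimes M\to0,
\]
and $\chi(V,V)=4+M^2-4n\geq4$. If $V$ were slope stable for $H$, it would be simple and $\operatorname{Ext}^2(V,V)=\operatorname{Hom}(V,V\otimes K)^*$ would vanish, so that $\chi(V,V)\leq1$. Hence there is an exact sequence
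\[
0\to\II_{W_1}(M-D)\to V\to\II_{W_2}(D)\to0
\]
with $W_1,W_2$ finite and $(M-2D)H\geq0$. Computing $c_2(V)$ gives
\[
n=\delta(D)+\operatorname{length}W_1+\operatorname{length}W_2 .
\]
As $(M-D)H>0$, the map $\II_{W_1}(M-D)\to\II_Z\otimes M$ is nonzero, so we may take $D$ effective. If $D=0$, then $Z\subset W_1$, hence $Z=W_1$ and the extension splits. So $D>0$. Finally $(M-2D)^2\geq0$ by \eqref{add}.
\end{proof}

We pass to minimal curves, in the spirit of \cite{CFHR}.

\begin{definition}
An {\bf obstruction} is a divisor $D>0$ such that $\delta(D)\leq k+1$, $M-2D\in\mathcal P$, and $\delta(D')\geq k+2$ whenever $0<D'<D$.
\end{definition}

\begin{lemma}\label{obs}
{\rm a)} If $N$ is nef, $\Delta\geq0$ and there is no obstruction, then $L$ is $k$-very ample.

{\rm b)} Let $D$ be an obstruction which is not integral. Then $D'D''\geq3$ for every decomposition $D=D'+D''$ with $D',D''>0$. Every component $C$ of $D$ satisfies $LC\geq k$ and $(K+D)C>0$. In particular $g(D)\geq2$.
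\end{lemma}

\begin{proof}
a) If $L$ is not $k$-very ample, Proposition \ref{reider} applies with $n=k+1$. Replace $D$ by a minimal nonzero subdivisor with $\delta\leq k+1$. This does not decrease $(M-2D)H$, and $(M-2D)^2\geq\Delta\geq0$. So we get an obstruction.

b) By \eqref{add}, $2D'D''\geq k+3\geq5$. Also $LC=\delta(C)+2g(C)-2\geq k$, and $(K+D)C=2g(C)-2+C(D-C)>0$.
\end{proof}

\noindent{\bf Rational surfaces.}
If $\rho\leq2$, then $S$ is $\PP^2$ or a Hirzebruch surface $\FF_n$. A line bundle of degree at least $k$ on all smooth rational curves is then $kA+G$ with $A$ very ample and $G$ spanned, so it is $k$-very ample.

If $\rho\geq3$, the cone theorem \cite{Mo} says that the closed cone of curves is generated by its part where $K\geq0$ together with the exceptional curves. Therefore:
\begin{equation}\label{cone}
\text{if $L$ is nef and $L\xi\geq m\geq0$ for all exceptional $\xi$, then $L+mK$ is nef.}
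\end{equation}

\section{Nefness on rational surfaces.}

\begin{definition}
$L$ is {\bf admissible} if $N$ is nef and one of the following holds: $c<0$; or $s\geq2$; or $s=1$ and $L+(c+1)K$ is nef.
\end{definition}

\begin{lemma}\label{adm}
Let $L$ be nef, with $LC\geq k+2g(C)$ for all integral curves $C$ of genus at most $1$. If $-K$ is effective, then $c<0$. If $\rho\geq3$, then $L$ is admissible.
\end{lemma}

\begin{proof}
Let $G>0$ with $h^0(K+G)=1$. All components of $G$ have genus at most $1$. Either $G$ is integral of genus $1$, or it has at least two components counted with multiplicity. In both cases $LG\geq k+2$. Taking $G=-K$ proves the first claim.

Let $\rho\geq3$. By \eqref{cone}, $N$ is nef. If $s\leq0$, then $-K$ is effective by Riemann--Roch, so $c<0$. Suppose $s=1$ and $c\geq0$, and let $\xi$ be exceptional. Then $\chi(\xi-K)=1$ and $h^2(\xi-K)=0$, so we may take $G\in|\xi-K|$. This gives $L\xi\geq k+2+t=c+1$, and \eqref{cone} applies.
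\end{proof}

\begin{lemma}\label{disc}
Let $L$ be admissible. Then
\begin{equation}\label{d1}
\Delta\geq(k+1)\big((k-1)s-2t-4\big),
\end{equation}
\begin{equation}\label{d2}
\Delta\geq c(2k-c)\quad\text{if $s=1$ and $c\geq0$.}
\end{equation}
In particular $\Delta\geq0$ if $t\leq k-3$, and also if $t\leq2k-4$ and $s\neq1,2,3$.
\end{lemma}

\begin{proof}
For every $m$ we have
\[
M^2=(L+mK)^2+(m+1)\big((m-1)s-2t\big).
\]
Taking $m=k$ and $m=c+1$ gives \eqref{d1} and \eqref{d2}. The last claim follows at once when $c\geq0$. If $c<0$, then $-t\geq k+2$. We also have $-t\geq\max(0,-ks)$, because for $s<0$ the class $-K$ is effective and so $KN\leq0$. Adding these two inequalities shows that the right side of \eqref{d1} is nonnegative.
\end{proof}

\begin{proposition}\label{adj}
Let $N$ be nef and let $D$ be an obstruction with $g=g(D)\geq1$. There is a birational morphism $\pi:S\to Y$ onto a smooth surface, which is an isomorphism near $D$, such that $B=\pi^*K_Y+D$ is nef. The integers $x=B^2$ and $y=-KB$ satisfy
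\begin{gather}
x+y=BD=2g-2,\qquad 0\leq x\leq c,\qquad \Delta x\leq(c-x)^2,\label{b1}\\
LB\leq c+x+y,\quad\text{that is,}\quad NB+(k-1)y\leq c+x.\label{b2}
\end{gather}
\end{proposition}

\begin{proof}
The class $K+D$ is effective. It is nonnegative on the components of $D$, by adjunction if $D$ is integral and by Lemma \ref{obs} otherwise. So an integral curve $\xi$ with $(K+D)\xi<0$ has $\xi^2<0$ and $K\xi<-D\xi\leq0$. It is therefore exceptional and disjoint from $D$. Contracting it and repeating the argument, we reach $Y$. Then $x+y=(K_Y+D)D=2g-2$.

The divisor $\Xi=K+D-B=K-\pi^*K_Y$ is effective and $K\Xi\leq0$. Hence $L\Xi=N\Xi-kK\Xi\geq0$, and
\[
LB\leq L(K+D)=t+\delta(D)+2g-2\leq c+x+y .
\]
This is \eqref{b2}, and it says that $(L+K)B\leq c+x$. On the other hand
\[
L+K-2B=(M-2D)+2\Xi
\]
meets $B$ nonnegatively, so $(L+K)B\geq2x\geq0$. Thus $x\leq c$. By the Hodge index theorem,
\[
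(\Delta+4c)x=(L+K)^2B^2\leq(c+x)^2 . \qedhere
\]
\end{proof}

\section{$k$-very ampleness on rational surfaces.}

\begin{lemma}\label{low}
Let $L$ be admissible with $2t\leq k-4$. Then every obstruction $D$ is an integral curve of genus at most $1$. If $c<0$, its genus is $0$.
\end{lemma}

\begin{proof}
If $g(D)\geq1$, then $c\geq0$ by \eqref{b1}. By Lemma \ref{obs} it remains to exclude $g(D)\geq2$. In that case $s\geq1$, $0\leq c\leq3k/2-1$, and $x+y$ is even and at least $2$. In particular $B\neq0$.

We first show that $x\leq2$. If $x\geq3$, then $c\geq3$, $k\geq3$, and $3\Delta\leq(c-3)^2$ by \eqref{b1}. For $s=1$ this is impossible, since \eqref{d2} gives $3\Delta\geq c^2$. For $s\geq2$ it is impossible too, since \eqref{d1} gives $\Delta\geq(k+1)(k-2)$, while $c-3<\frac32(k-2)$.

Suppose that $y\geq x+2$. By \eqref{b2},
\[
0\leq NB\leq c+x-(k-1)(x+2)\leq-(k-2)\left(x+\tfrac12\right).
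\]
So $k=2$, $c=2$ and $NB=0$. Then $KN=-1-2s$ is odd, so $N^2$ is odd, hence positive. Since $B$ is nef and nonzero, $NB=0$ contradicts the Hodge index theorem.

Thus $(x,y)$ is $(1,1)$, $(2,2)$ or $(2,0)$. In each case $\chi(K+B)=1+(x-y)/2\geq1$ and $h^2(K+B)=0$, so $K+B$ is effective. From $N(K+B)\geq0$ we get $LB\geq k(s+y)-t$. Together with \eqref{b2} and $2t\leq k-4$ this gives
\[
k(s+y-2)\leq x+y-3,
\]
which leaves only $(x,y)=(2,0)$ with $s=1$. Then $\chi(2K+B)=1$, and $h^2(2K+B)=0$ because $B(-K-B)<0$. So $2K+B$ is effective. Intersecting it with the nef class $L+(c+1)K$ gives
\[
LB\geq2(c+1)-2t=2k+4 .
\]
This contradicts $LB\leq c+2$.
\end{proof}

\begin{lemma}\label{high}
Let $L$ be nef and admissible, with $t\leq2k-4$ and $\Delta\geq0$. Then every obstruction $D$ is reduced and connected, and $g(D)\leq k+1$.
\end{lemma}

\begin{proof}
By Lemma \ref{obs}, $D$ is connected and we may assume $g=g(D)\geq1$. Then $0\leq c\leq3k-3$ and $s\geq1$. Put $R=M-2D\in\mathcal P$.

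Suppose $s\leq5$. We have $L^2=M^2+2t+s>0$, and $L-R=K+2D$ is effective. Hence $L^2\geq LR\geq\sqrt{L^2R^2}$, which implies $LR\geq R^2$. Therefore
\[
8(g-1)=(L-R)^2+s\leq L^2-R^2+s=4\delta(D)+2t+2s\leq8k+6,
\]
and $g\leq k+1$.

Suppose $s\geq6$. By \eqref{d1}, $\Delta\geq2(k^2-1)$. If $x\geq k-1$, then $\Delta x>4(k-1)^2\geq(c-x)^2$, against \eqref{b1}. So $x\leq k-2$. Now \eqref{b2} gives $(k-1)y\leq4k-5$, so $y\leq3$. Hence $2g-2\leq k+1$, and again $g\leq k+1$.

Assume finally that $D$ is not reduced. Since $LD=\delta(D)+2g-2\leq3k+1$, Lemma \ref{obs} shows that $D$ has at most three components, counted with multiplicity. Each component $C$ satisfies
\[
RC+C^2=\delta(D)-\delta(D-C)<0 .
\]
So $C$ is not nef, that is, $C^2<0$. As $C(D-C)>0$, the divisor $D$ is not a multiple of $C$. The only case left is $D=2C+C'$. Here $LC'\leq k+1$, so $\delta(C')\leq k+3$, and
\[
\delta(D)=2\delta(C+C')-\delta(C')-2C^2\geq2(k+2)-(k+3)+2>k+1 .
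\]
This is a contradiction.
\end{proof}

\begin{theo}\label{A}
Let $KL\leq k/2-2$. Then $L$ is $k$-very ample if and only if it is nef and $LC\geq k+2g(C)$ for every integral curve $C$ with $g(C)\leq1$.
\end{theo}

\begin{proof}
The conditions are necessary by Lemma \ref{nec}. For the converse we may assume $\rho\geq3$. By Lemmas \ref{adm} and \ref{disc}, $L$ is admissible and $\Delta\geq0$. By Lemma \ref{low}, an obstruction would violate the hypothesis. So Lemma \ref{obs} applies.
\end{proof}

\begin{theo}\label{B}
Let $KL\leq2k-4$, and assume that at least one of the following holds:
\[
KL\leq k-3;\qquad K^2\neq-1,-2,-3;\qquad (L-K)^2\geq4k+4 .
\]
Then $L$ is $k$-very ample if and only if it is nef and $LC\geq k+2g(C)$ for every reduced connected curve $C$ with $g(C)\leq k+1$.
\end{theo}

\begin{proof}
The proof is the same, with Lemma \ref{high} in place of Lemma \ref{low}.
\end{proof}

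\begin{corollary}\label{anti}
{\rm a)} If $-K$ is pseudoeffective, then $L$ is $k$-very ample if and only if it is ample and $LC\geq k+2g(C)$ for every integral curve $C$ with $g(C)\leq1$.

{\rm b)} If $-K$ is effective, then $L$ is $k$-very ample if and only if $-KL\geq k+2$ and $LC\geq k$ for every integral curve $C$.
\end{corollary}

\begin{proof}
a) An ample $L$ has $KL\leq-1$, so Theorem \ref{A} applies.

b) Necessity follows from Lemmas \ref{nec} and \ref{adm} and from $k+1\leq h^0(L_C)\leq LC+1$. Conversely, let $\rho\geq3$. Then $N$ is nef by \eqref{cone} and $c<0$. We conclude by Lemmas \ref{disc}, \ref{low} and \ref{obs}.
\end{proof}

Now let $S$ be the blowup of the complex plane at $r\geq3$ very general points, with the usual basis $l,e_1,\dots,e_r$ of $\operatorname{Pic}(S)$. A class $al-\sum b_ie_i$ is {\em standard} if $b_1\geq\dots\geq b_r\geq0$ and $a\geq b_1+b_2+b_3$. Equivalently, it is a nonnegative combination of
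\[
\Lambda_0=l,\quad\Lambda_1=l-e_1,\quad\Lambda_2=2l-e_1-e_2,\quad\Lambda_i=3l-e_1-\dots-e_i\quad(3\leq i\leq r).
\]
Let $\mathcal W$ be the Weyl group, generated by the permutations of the $e_i$ and the quadratic transformation. We use three known facts.

\begin{itemize}
\item[(i)] The birational morphisms $S\to\PP^2$ correspond to the $\mathcal W$-translates of the basis, and each of them is again a blowup at very general points. Every nef class is standard in one of these bases (\cite{Na,H1}).
\item[(ii)] A standard class $G$ with $KG\leq0$ is nef. If $G,G'$ are standard and $w\in\mathcal W$, then $G\cdot wG'\geq GG'$ (\cite{H1}; for nefness, specialize the points to a smooth cubic).
\item[(iii)] Every smooth rational curve on $S$ has self-intersection at least $-1$ (\cite[Proposition 2.4]{dF}).
\end{itemize}

By (i), there is no loss in taking $L$ standard.

\begin{corollary}\label{general}
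Let $L=al-\sum_1^rb_ie_i$ with $b_1\geq\dots\geq b_r$, $a\geq b_1+b_2+b_3$ and $\sum_1^rb_i\leq3a+k/2-2$. Then $L$ is $k$-very ample if and only if
\[
b_r\geq k\qquad\text{and}\qquad 3a\geq\sum_{i\leq9}b_i+k+2 .
\]
\end{corollary}

\begin{proof}
For necessity, apply Lemma \ref{nec} to $e_r$ and to a smooth cubic through the first $\min(r,9)$ points.

Assume the two inequalities. Then $N$ is standard with $KN\leq0$, hence nef. If $r\leq9$, then $c<0$. If $r=10$, then $b_{10}=L\Lambda_9+t\geq c+1$, so $L+(c+1)K$ is nef by (ii). Thus $L$ is admissible.

Suppose that $L$ is not $k$-very ample. Lemmas \ref{obs}, \ref{disc} and \ref{low} give an integral obstruction $D$ of genus at most $1$. If $g(D)=0$, then $KD<0$ by (iii), so $LD=ND-kKD\geq k$, which is absurd. Hence $g(D)=1$ and $LD\leq k+1$. In Proposition \ref{adj} we then have $c\geq0$, so $s\geq1$, and also $KB=x$ and $LB\leq c$.

We claim that $x=0$. If not, let $j=1+\lfloor2x/s\rfloor$. Then
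\[
\chi(jK+B)=1+jx-\tfrac12j(j-1)s\geq1,\qquad B\big((1-j)K-B\big)<0,
\]
so $jK+B$ is effective. Intersect it with the nef class $L+mK$, where $m=c+1$ if $s=1$ and $m=k$ otherwise. We obtain
\[
LB\geq j(ms-t)-mx\geq
\begin{cases}
k+2+x(k+2-t)&\text{if }s=1,\\
2k-t+x(k-t)&\text{if }s=2,\\
k-t/s+x(k-2t/s)&\text{if }s\geq3.
\end{cases}
\]
In all cases $LB\geq2k-\max(t,0)>c$. This proves the claim.

Suppose $B\neq0$, and pass to a basis in which $B$ is standard. Since $KB=0$, we have $B\Lambda_i\geq0$ for all $i$. Since $B^2=0$, equality holds for each $\Lambda_i$ occurring in $B$. The Hodge index theorem excludes $i\leq2$. For $i\geq3$, the equality $B\Lambda_i=0$ says that no later $\Lambda_{i'}$ occurs. So $B$ is a multiple of a single $\Lambda_i$, and $i=9$.

Let $T$ be the smooth cubic of class $\Lambda_9$. Then $DT=0$ by \eqref{b1}. The classes $l,e_1,\dots,e_9$ are independent in $\operatorname{Pic}(T)$, so the only integral curves disjoint from $T$ are the $e_i$ with $i>9$. Hence $D=T$.

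Suppose $B=0$. Then $D\in|-K_Y|$. Ten very general points do not lie on a cubic, so $K_Y^2\geq0$ by (i) and (iii). We can thus factor $\pi$ through a surface with $K^2=0$.

In both cases, in the original basis, $D$ is linearly equivalent to $w\Lambda_9$ plus a possibly empty sum of exceptional curves, for some $w\in\mathcal W$. By (ii), $LD\geq L\Lambda_9\geq k+2$, a contradiction.
\end{proof}

\section{Observations.}

\noindent{\bf Del Pezzo surfaces.}
Let $-K$ be ample and $\rho\geq3$. If $L\xi\geq k$ for all exceptional $\xi$, then $N$ is nef and $L=N-kK$ has degree at least $k$ on every curve. The number $-KL=-KN+kK^2$ is less than $k+2$ only if $K^2=1$ and $-KN\leq1$. By the Hodge index theorem this means $N=0$ or $N=-K$. So Corollary \ref{anti} gives the theorem of \cite{DR} for $k\geq2$, with its exceptions $-kK$ and $-(k+1)K$, in every characteristic.

\medskip
In the two examples below the ground field is $\mathbf C$, and $S$ is a blowup of $\PP^1\times\PP^1$ at ten points. We write $F,F'$ for the rulings and $E_i$ for the exceptional curves of the blowup. We put $f=-2K+F$. Then $K^2=-2$, $f^2=0$ and $Kf=2$.

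\medskip
\noindent{\bf The bound in Theorem \ref{A}.}

\begin{proposition}
For every $k\equiv2,3\pmod4$, Theorem \ref{A} fails for some pair $(S,L)$ with $KL=\lfloor k/2\rfloor-1$.
\end{proposition}

\begin{proof}
Consider smooth curves $\Gamma$ of genus $2$ with maps $\alpha,\beta:\Gamma\to\PP^1$ of degrees $4$ and $5$. They form an irreducible family of dimension $3+7+9=19$. For a general member, $(\alpha,\beta)$ is birational onto a curve with ten nodes. Indeed such curves exist, by smoothing nodes of a union of rulings \cite{Ta}.

Let $S$ be the blowup at the nodes, so that $\Gamma\in|f|$ and $f$ is nef. The bundle $\OO_\Gamma(\Gamma)=\omega_\Gamma^2\otimes\alpha^*\OO(-1)$ is nontrivial, so $\Gamma$ is the only member of $|f|$. Hence the pairs $(S,F)$ depend on $19-6=13$ moduli. A general one has the following three properties.

(1) {\em No two nodes lie on the same fibre of $|F|$.} Embed $\Gamma$ in $\PP^3$ by $\beta^*\OO(1)$. It has no $4$-secant line, and $\beta$ is the projection from a general line. The fibres of $\alpha$ determine a one-parameter family of pairs of distinct chords. Meeting both chords of a pair is a condition of codimension two on a line, so a general line does this for no pair.

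(2) {\em There is no section of self-intersection $-2$.} Otherwise $S$ contracts to $\FF_2$, and $\Gamma$ maps to a curve of geometric genus $2$ and anticanonical degree $18$. Such curves depend on at most $18+2-1=19$ parameters \cite{AC}. As $\dim\operatorname{Aut}\FF_2=7$, this gives at most $12$ moduli.

Since $f$ is nef, $2KC\leq FC$ for every curve $C$. With (2), this shows that all sections have self-intersection at least $-1$.

(3) {\em There is no integral curve $C$ with $FC=2$, $KC=1$ and $g=g(C)\leq1$.} Otherwise, contract in each singular fibre a component meeting $C$ at most once. We reach $\FF_0$ or $\FF_1$, and $C$ maps isomorphically onto a member of $|-K+(g-1)F|$, a system of dimension $5+3g$. Exactly $7+2g$ of the ten points lie on this curve. So the number of moduli is at most
\[
(5+3g)+(7+2g)+2(3-2g)-6=12+g .
\]
Moreover $C$ is disjoint from $\Gamma$, so $\OO_C(f)$ is trivial. For $g=1$ this is one more condition on the nine points of $C$. In both cases there are at most $12$ moduli.

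Now $t=\lfloor k/2\rfloor-1$ is even. Set
\[
L=-kK+(k-t/2)F=\tfrac12\big(kf+(k-t)F\big).
\]
Then $L$ is nef and $KL=t$. Since $L\Gamma=2(k-t)\leq k+3$, Lemma \ref{nec} shows that $L$ is not $k$-very ample. Let $C$ be an integral curve with $g(C)\leq1$.
\begin{itemize}
\item If $FC\geq4$, then $LC\geq2(k-t)\geq k+2$.
\item If $FC=3$, then $KC\leq1$ and $LC\geq2k-3t/2\geq k+2$.
\item If $FC=2$, then $KC\leq0$ by (3), and $LC\geq2k-t\geq k+2$.
\item If $FC\leq1$, then $g(C)=0$ and $KC<0$ by (1) and (2), so $LC\geq k$.\qedhere
\end{itemize}
\end{proof}

\noindent{\bf The bound in Theorem \ref{B}.}
One might hope that the criterion of Theorem \ref{B} holds for all line bundles. It does not, even on very general blowups. From now on the ten points are very general. Nef isotropic classes such as $f$ are studied in \cite{CHMR}. We need the following estimate, which we prove by the degeneration method of Ciliberto and Miranda \cite{CM}.

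\begin{lemma}\label{gap}
$fD\geq2$ for every $D>0$.
\end{lemma}

\begin{proof}
This is clear if $FD=0$. Let $D$ be a class with $a=FD\geq1$ and $fD\leq1$. We show that it is not effective.

Degenerate the base of $|F|$ to two lines, with four of the points over one line and six over the other. The limit surface is $S_1\cup S_2$, two Del Pezzo surfaces of degrees $4$ and $2$ glued along a fibre $F$. They carry the conic bundles $F_1=-K_{S_1}-F$ and $F_2=-2K_{S_2}-F$, with $FF_1=2$ and $FF_2=4$. The pair $(2F_1,F_2)$ is a limit of $f$.

Let $(D_1,D_2)$ be a limit of $D$, so that $2F_1D_1+F_2D_2\leq1$. Twisting by multiples of $(F,-F)$, we may assume $F_1D_1\in\{0,1\}$. Then $F_i(D_i-F)<0$ for $i=1,2$. Hence $V_i=H^0(S_i,D_i)$ injects into $H^0(\OO_F(a))$. By semicontinuity it suffices to arrange that $V_1\cap V_2=0$. We may assume that both spaces are nonzero, and then $F_1D_1=0$ and $F_2D_2\in\{0,1\}$.

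The moving part of $|D_1|$ is a multiple of $F_1$, so $\dim V_1\leq a/2+1$. The moving part $G$ of $|D_2|$ is either a multiple of $F_2$, or satisfies $GF_2=1$. In the latter case $g(G)\leq h^0(K_{S_2}+G)=0$, so $h^0(G)=\chi(G)\leq-K_{S_2}G$. In both cases
\[
\dim V_2\leq-K_{S_2}D_2\leq(a+1)/2 .
\]
Thus $\dim V_1+\dim V_2\leq a+1$. By \cite[Proposition 3.1]{CM}, two subspaces of $H^0(\OO_{\PP^1}(a))$ meet properly after one of them is moved by a suitable automorphism of $\PP^1$. Moving the six points by this automorphism gives $V_1\cap V_2=0$.
\end{proof}

\begin{proposition}\label{twok}
The line bundle $L=kf-K+F'$ is nef, has $KL=2k$, and satisfies $LC\geq k+2g(C)$ for all reduced connected curves with $g(C)\leq k+1$. It is not $k$-very ample.
\end{proposition}

\begin{proof}
Put $L_0=-K+F'$. We have $2L_0=f'+F'$, where $f'=-2K+F'$ also satisfies Lemma \ref{gap}. So $L$ is nef.

Let $C$ be reduced and connected, with $g=g(C)\leq k+1$. If $g=0$, then $LC\geq2k$. If $g>0$, then $F'C>0$, so $L_0C\geq2$. This gives $LC\geq3k+2$ when $fC\geq3$. If $fC=2$, then $FC$ is even, so the numbers $c_i=CE_i-FC/2$ are integers. Writing $FC=2h$, we have $KC=h-1$, and we compute
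\[
2L_0C=3h+3+\sum c_i,\qquad 2g+2=3h+3-\sum c_i^2 .
\]
Hence $L_0C\geq g+1$, and $LC\geq2k+g+1\geq k+2g$.

Next, $L^2=6k+2$, $M^2=2k$ and $Mf=1$. If $H^1(L)\neq0$, Proposition \ref{reider} with $n=0$ gives $D>0$ with $2fD\leq1$, against Lemma \ref{gap}. So $H^1(L)=0$.

Suppose that $L$ is $k$-very ample, and let $C\in|L|$ be smooth. It has genus $4k+2$, and $H^1(L_C)=0$. The difference map $C^{(3k+1)}\times C^{(k+1)}\to\operatorname{Pic}^{2k}(C)$ is onto, because its differential is bijective at a general point. So $L_C(-Z)\cong\omega_C(-W)$ for effective divisors $Z,W$ with $\deg Z=k+1$. Then $H^1(L_C(-Z))\neq0$, and $H^0(L_C)\to H^0(L_Z)$ is not onto. This is a contradiction.
\end{proof}

This example has $K^2=-2$ and $(L-K)^2=2k$. It shows that the largest bound on $KL$ under which the criterion of Theorem \ref{B} holds on every rational surface lies between $k-3$ and $2k-1$. We have not determined its exact value.

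\end{document}
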